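# A short construction of a rigid hyperfinite II₁ factor from the Continuum Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farah and Hirshberg used Jensen's $\diamondsuit$ to construct a hyperfinite II₁ factor of density character $\aleph_1$ that has no outer automorphisms, has trivial fundamental group, and is not isomorphic to its opposite. We give a short, elementary construction that needs only the Continuum Hypothesis. The factor is an iterated crossed product by $\mathbb Z/2$.

## 1. Introduction

Connes [3] constructed II₁ factors not isomorphic to their opposites. Ioana, Peterson and Popa [8] constructed II₁ factors with no outer automorphisms and trivial fundamental group. These examples are not hyperfinite. Nonseparable hyperfinite II₁ factors without nontrivial central sequences were obtained by Farah, Hathaway, Katsura and Tikuisis [6] from the Continuum Hypothesis (CH), and by Suzuki [11] in ZFC.

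Farah and Hirshberg [7] proved the following theorem with $\diamondsuit$ in place of CH. To my knowledge, theirs is the only previous proof.

**Theorem.** *Assume CH. There is a hyperfinite II₁ factor $M$ of density character $\aleph_1$ that has no outer automorphisms, has trivial fundamental group, and is not isomorphic to its opposite. Moreover, $\mathcal F(M^{\mathcal V})=(0,\infty)$ for every nonprincipal ultrafilter $\mathcal V$ on $\mathbb N$.*

Since CH is relatively consistent with ZFC, this gives [7, Theorem 1] in full. It also answers the question, raised in the closing remark of [7], whether CH suffices. We do not decide whether ZFC suffices.

**What is new.** Like [7], we build an $\omega_1$-chain of copies of the separable hyperfinite II₁ factor $R$, and use crossed products to stop unwanted maps from extending. There are two simplifications.

1. In [7], a map is prevented from extending to *any* larger hyperfinite factor, because an extension would produce a copy of $\mathrm C^*_r(F_2)$. That argument uses Connes's Rokhlin theorem, his classifications of periodic and trace-scaling automorphisms, his theorem that injectivity implies hyperfiniteness, Giordano's work on antiautomorphisms, and Brown's non-embedding theorem. We use none of these. We only prevent extension along our own chain, using an involution that does not commute with the given map modulo inner automorphisms. One averaging argument handles automorphisms, antiautomorphisms and isomorphisms onto corners together.

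2. In our chain, each such map is determined, up to two possibilities, by its restriction to the first factor. A list of these restrictions therefore replaces $\diamondsuit$. The coding of metric structures, the stationary sets and the pressing-down argument all disappear.

**Borrowed ideas.** Maintaining countably many obstructions along a chain is the method of Akemann and Weaver [1]. Limits of inner automorphisms are used in transfinite constructions in [6] and [10], together with CH bookkeeping in [6]. Lemma 1(b) is a relative of Connes's theorem that centrally trivial automorphisms of $R$ are inner [2]. Its proof uses the familiar least-norm argument for producing intertwiners. The last paragraph of the proof, on ultrapowers, follows [7].

## 2. Conventions

The trace is denoted by $\tau$, and all topological terms refer to the norm $\|x\|_2=\tau(x^*x)^{1/2}$. A tracial von Neumann algebra is *hyperfinite* if each finite subset lies arbitrarily close to a finite-dimensional $*$-subalgebra. A *reflection* is a self-adjoint unitary. We use three textbook facts.

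* **Uniqueness** (Murray and von Neumann [9]). Every separable hyperfinite II₁ factor is isomorphic to $R=\overline{\bigotimes}_{k\ge1}M_2(\mathbb C)$. So is every nonzero corner $pRp$.
* **Averaging.** A nonempty closed convex subset of the operator-norm unit ball has a unique element of least $\|\cdot\|_2$. This element is fixed by every $\|\cdot\|_2$-preserving map of the set into itself. In particular, for a group $G$ of unitaries, the closed convex hull of $\{gzg^*:g\in G\}$ contains an element commuting with $G$.
* **Corners.** If $N\subset P$ are II₁ factors with $N'\cap P=\mathbb C$, then $(pNp)'\cap pPp=\mathbb Cp$ for each projection $p\in N$.

An *embedding* $\varphi\colon Q\to N$ of II₁ factors is a nonzero multiplicative $*$-preserving map that is either linear or conjugate-linear. It need not be unital. By uniqueness of the trace,
$$\|\varphi(x)\|_2=\|\varphi(1)\|_2\,\|x\|_2 ,$$
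so $\varphi$ is continuous and preserves orthogonality. For embeddings $\varphi,\psi\colon Q\to N$, put
$$d(\varphi,\psi)=\sup_{x\in U(Q)}\|\varphi(x)-\psi(x)\|_2 .$$
Write $\varphi\sim\psi$ if $\varphi=\operatorname{Ad}(u)\,\psi$ for some $u\in U(N)$. Juxtaposition of maps means composition.

A *symmetry* of $N$ is an embedding $\theta\colon N\to N$ with range $pNp$, where $p=\theta(1)$. It is *inner* if $\theta\sim\mathrm{id}$. An antiautomorphism $\beta$ gives a conjugate-linear, hence non-inner, symmetry $x\mapsto\beta(x^*)$. A nontrivial fundamental group gives a symmetry with $p\ne1$. The three rigidity assertions of the theorem therefore follow from one: *every symmetry of $M$ is inner.*

## 3. Choosing an involution

Write $R=F_n\otimes T_n$, where $F_n$ consists of the first $n$ tensor factors and $T_n$ of the rest. Let $G_n\subset U(T_n)$ be the group generated by the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$ in all the tensor factors of $T_n$. It spans a dense subalgebra of $T_n$, so $G_n'\cap R=F_n$.

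Each element of $G_n$ is $r$ or $ir$ for some reflection $r\in T_n$. Since $i=\sigma_1\sigma_2\sigma_3$, each element of $G_n$ is a product of at most four reflections in $T_n$.

**Lemma 1.** *Let $\varphi\colon Q\to R$ be an embedding, let $p=\varphi(1)$ and $\delta=\|p\|_2/40$, and let $n\geq 0$.*

*(a) Some reflection $r\in T_n$ satisfies $d(\operatorname{Ad}(r)\,\varphi,\ \varphi)>\delta$.*

*(b) If $\varphi$ is a non-inner symmetry of $R$, then some reflection $r\in T_n$ satisfies $d(\operatorname{Ad}(r)\,\varphi\operatorname{Ad}(r),\ \varphi)>\delta$.*

*Proof.* (a) Otherwise, averaging over $G_n$ puts every element of $\varphi(U(Q))$ within $\delta$ of the compact unit ball of $F_n$. This is impossible, because $Q$ contains infinitely many orthogonal unitaries, and their images are at mutual distance $\sqrt2\,\|p\|_2>2\delta$.

(b) Suppose there is no such reflection. We show that $\varphi$ is inner.

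Fix a reflection $r\in T_n$ and put $z=r\varphi(r)$, so that $z^*z=p$ and $zp=z$. Our assumption says that $\|zyz^*-y\|_2\le\delta$ for all $y\in U(pRp)$. Multiplying on the right by $zy^*$ gives $\|z-yzy^*\|_2\le\delta$. Since $yzy^*=y(pzp)y^*$, averaging in the factor $pRp$ gives
$$\|z-cp\|_2\le\delta,\qquad c=\tau(z)/\tau(p).$$
The number $c$ is real, because $z$ is a product of two self-adjoint elements. Also $\bigl|1-|c|\bigr|\,\|p\|_2\le\delta$, because $\|z\|_2=\|p\|_2$. Hence there is a sign $\varepsilon_r=\pm1$ with
$$\|\varphi(r)-\varepsilon_r\,rp\|_2\le2\delta. \tag{1}$$
Such errors add under multiplication, since for unitaries $a,b,a',b'$ we have
$$\varphi(ab)-a'b'p=(\varphi(a)-a'p)\varphi(b)+a'(\varphi(b)-b'p).$$

Every reflection $r=1-2e\in T_n$ has the form $r_1r_2r_1r_2$ with $r_1,r_2$ reflections in $T_n$. Indeed, take anticommuting reflections $a_1,a_2$ of $eT_ne$ and put $r_j=a_j+1-e$. The signs from (1) cancel in this product, so $\|\varphi(r)-rp\|_2\le8\delta$. Consequently
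$$\|g^*\varphi(g)-p\|_2=\|\varphi(g)-gp\|_2\le32\delta<\|p\|_2\qquad(g\in G_n).$$
The closed convex hull of $\{g^*\varphi(g):g\in G_n\}\subset Rp$ therefore omits $0$. It is invariant under the maps $w\mapsto g^*w\varphi(g)$. Its element $w\neq0$ of least norm thus satisfies $w=wp$ and $gw=w\varphi(g)$ for all $g\in G_n$.

Let $(e_{jk})$ be matrix units for $F_n$. Choose $k,l$ with $e_{kk}w\varphi(e_{ll})\ne0$, and put
$$v=\sum_j e_{jk}\,w\,\varphi(e_{lj}).$$
Then $v\ne0$, since $e_{kl}v=e_{kk}w\varphi(e_{ll})$. The identity $xv=v\varphi(x)$ holds for all matrix units $x$ and all $x\in G_n$. Since $i\in G_n$, these generate a dense real subalgebra of $R$, so the identity holds for all $x\in R$. Hence $vv^*$ is central, $v$ is a multiple of a unitary, and $\varphi$ is inner. ∎

For an automorphism $\alpha$ of $N$ with $\alpha^2=\mathrm{id}$, recall that $N\rtimes_\alpha\mathbb Z/2=N\oplus Ns$. Here $s$ is a reflection with $sx=\alpha(x)s$, and $\tau(a+bs)=\tau(a)$.

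**Lemma 2.** *Suppose we are given countably many pairs of embeddings $\varphi,\psi\colon Q\to R$, where $Q$ may vary, and countably many non-inner symmetries $\theta$ of $R$. Then there is $\alpha\in\operatorname{Aut}(R)$ with $\alpha^2=\mathrm{id}$ such that $R\rtimes_\alpha\mathbb Z/2$ is hyperfinite and*
$$\alpha\varphi\not\sim\psi,\qquad \alpha\theta\not\sim\theta\alpha$$
*for all the given pairs and symmetries.*

*Proof.* Each requirement has the form $\Phi(\alpha)\not\sim\psi$. Either $\Phi(\alpha)=\alpha\varphi$, or $\Phi(\alpha)=\alpha\theta\alpha$ and $\psi=\theta$. Lemma 1 attaches to each requirement a constant $\delta>0$ that does not depend on $n$. List in a sequence all triples $(\Phi,\psi,u)$, where $(\Phi,\psi)$ is a requirement and $u$ belongs to a fixed countable dense subset of $U(R)$.

We choose integers $0=n_0<n_1<\cdots$ and reflections $v_k\in F_{n_k}$, starting with $v_0=1$. Given $n_k$ and $v_k$, let $(\Phi,\psi,u)$ be the $k$-th triple. Lemma 1 gives a reflection $r\in T_{n_k}$ with $d(\Phi(\operatorname{Ad}r),\Phi(\mathrm{id}))>\delta$. After a small perturbation, we may assume that $r$ is a reflection in $T_{n_k}\cap F_m$ for some $m>n_k$.

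Since $r$ commutes with $v_k$, the product $v_kr$ is a reflection, and
$$d\bigl(\Phi(\operatorname{Ad}(v_kr)),\Phi(\operatorname{Ad}v_k)\bigr)=d\bigl(\Phi(\operatorname{Ad}r),\Phi(\mathrm{id})\bigr)>\delta .$$
By the triangle inequality, we can choose $v_{k+1}\in\{v_k,v_kr\}$ and a unitary $x$ so that
$$\|\Phi(\alpha)(x)-u\psi(x)u^*\|_2>\delta/2 \tag{2}$$
holds for $\alpha=\operatorname{Ad}v_{k+1}$. Choose $n_{k+1}\geq m$ so large that (2) holds for every automorphism $\alpha$ agreeing with $\operatorname{Ad}v_{k+1}$ on $F_{n_{k+1}}$. This is possible because two automorphisms that agree on $F_n$ differ at any $y$ by at most $2\operatorname{dist}(y,F_n)$.

As $\operatorname{Ad}v_{k+1}=\operatorname{Ad}v_k$ on $F_{n_k}$, there is an automorphism $\alpha$ of $R$ that equals $\operatorname{Ad}v_k$ on $F_{n_k}$ for every $k$, and $\alpha^2=\mathrm{id}$. The crossed product is generated by the increasing finite-dimensional algebras $F_{n_k}\oplus F_{n_k}s$, so it is hyperfinite. For each requirement, (2) gives $d(\Phi(\alpha),\operatorname{Ad}(u)\,\psi)\ge\delta/2$ for a dense set of unitaries $u$, and hence for all of them. ∎

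## 4. Towers

A *tower of length $\lambda\le\omega_1$* is a chain $(M_\zeta)_{\zeta\le\lambda}$ of tracial von Neumann algebras with
$$M_0=R,\qquad M_{\zeta+1}=M_\zeta\rtimes_{\alpha_\zeta}\mathbb Z/2=M_\zeta\oplus M_\zeta s_\zeta,$$
and with tracial inductive limits at limit ordinals. For each $\zeta<\lambda$, we require that $M_\zeta$ be a factor and come with a set $\mathcal S_\zeta$ of symmetries, subject to the following conditions. In them, $\sim$ refers to unitaries of $M_\zeta$.

* **(T1)** $\alpha_\zeta\iota\not\sim\iota$, where $\iota\colon M_0\to M_\zeta$ is the inclusion.
* **(T2)** $\alpha_\zeta\theta\not\sim\theta\alpha_\eta$ as maps $M_\eta\to M_\zeta$, whenever $\eta\le\zeta$ and $\theta\in\mathcal S_\eta$.
* **(T3)** $\mathcal S_\zeta$ contains every outer automorphism of $M_\zeta$ that fixes $M_0$ pointwise.

**Lemma 3.** *A tower of length $\lambda$ has the following properties.*

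*(a) $M_0'\cap M_\lambda=\mathbb C$. In particular, $M_\lambda$ is a II₁ factor.*

*(b) If $\eta<\lambda$, no $\theta\in\mathcal S_\eta$ extends to a symmetry of $M_\lambda$.*

*(c) At most two symmetries of $M_\lambda$ have any given restriction to $M_0$.*

*Proof.* Let $E_\xi\colon M_\lambda\to M_\xi$ be the trace-preserving conditional expectation. Suppose $0\ne z\in M_\lambda$ and $E_\eta(z)=0$. The least $\xi$ with $E_\xi(z)\ne0$ cannot be a limit ordinal, so it is $\zeta+1$ for some $\zeta$ with $\eta\le\zeta<\lambda$. Thus $E_{\zeta+1}(z)=ws_\zeta$ with $0\ne w\in M_\zeta$. Applying $E_{\zeta+1}$ shows that
$$az=zb\quad\Longrightarrow\quad aw=w\,\alpha_\zeta(b)\qquad(a,b\in M_\eta). \tag{3}$$

(a) Use induction on $\lambda$. Suppose $z\in M_0'\cap M_\lambda$ is not a scalar. Since $E_0(z)$ is a scalar, we may subtract it and assume $E_0(z)=0$. By (3), $aw=w\alpha_\zeta(a)$ for all $a\in M_0$. Then $ww^*\in M_0'\cap M_\zeta=\mathbb C$, so $w$ is a multiple of a unitary. This contradicts (T1).

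(b) Suppose a symmetry $\Theta$ of $M_\lambda$ extends $\theta$. Put $p=\theta(1)$ and $z=\Theta(s_\eta)$. Then $0\ne z=pzp$, and $z$ is orthogonal to $\Theta(M_\eta)=pM_\eta p$. Hence $E_\eta(z)=0$. Applying (3) to the identities $pz=z$ and $\theta\alpha_\eta(x)\,z=z\,\theta(x)$, we obtain
$$pw=w,\qquad \theta\alpha_\eta(x)\,w=w\,\alpha_\zeta\theta(x)\quad(x\in M_\eta).$$
Therefore $ww^*\in(pM_\eta p)'\cap pM_\zeta p$, which is $\mathbb Cp$ by (a). Rescale $w$ so that $ww^*=p$. Taking $x=1$ gives $w^*w\le\alpha_\zeta(p)$, and equality holds because the traces agree. Any unitary $u\in M_\zeta$ extending the partial isometry $w$ now satisfies $\theta\alpha_\eta=\operatorname{Ad}(u)\,\alpha_\zeta\theta$. This contradicts (T2).

(c) Two symmetries $\theta,\theta'$ that agree on $M_0$ agree at $1$ and at $i$. So $\theta^{-1}\theta'$ is a linear automorphism of $M_\lambda$ fixing $M_0$ pointwise. It suffices to show that there is at most one such automorphism $\gamma\ne\mathrm{id}$.

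Let $\xi$ be least with $\gamma(s_\xi)\ne s_\xi$. Then $\gamma$ fixes $M_\xi$ pointwise, so $s_\xi\gamma(s_\xi)$ commutes with $M_\xi$ and is a scalar by (a). Hence $\gamma(s_\xi)=-s_\xi$. Thus $\gamma$ restricts to a nontrivial automorphism of $M_{\xi+1}$, which is outer by (a). If $\xi+1<\lambda$, this contradicts (T3) and (b). Therefore $\lambda=\xi+1$, and $\gamma$ is the map $a+bs_\xi\mapsto a-bs_\xi$. ∎

## 5. Proof of the theorem

**Construction.** We recursively build a tower of length $\omega_1$ in which, for each $\zeta<\omega_1$, the algebra $M_\zeta$ is separable and hyperfinite and the set $\mathcal S_\zeta$ is countable. Separability and hyperfiniteness pass to countable inductive limits, so only successor steps need attention.

Suppose the tower has been built to length $\zeta<\omega_1$. By Lemma 3(a) and uniqueness, $M_\zeta\cong R$. Embeddings $M_0\to M_\zeta$ are continuous maps between separable metric spaces, so there are at most $2^{\aleph_0}$ of them. Using CH, list them as $(\varphi_{\zeta,\nu})_{\nu<\omega_1}$, with $\varphi_{\zeta,0}=\iota$. Define
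$$\mathcal S_\zeta=\{\text{non-inner symmetries }\theta\text{ of }M_\zeta:\ \theta|_{M_0}=\varphi_{\xi,\nu}\text{ for some }\xi,\nu\le\zeta\}.$$
This set satisfies (T3), and it is countable by Lemma 3(c).

Apply Lemma 2 in $M_\zeta$ to the symmetries in $\mathcal S_\zeta$, the pair $(\iota,\iota)$, and the pairs $(\theta,\theta\alpha_\eta)$ with $\eta<\zeta$ and $\theta\in\mathcal S_\eta$. The resulting involution $\alpha_\zeta$ satisfies (T1) and (T2), and $M_{\zeta+1}$ is separable and hyperfinite. This completes the recursion.

Put $M=M_{\omega_1}$. It is a II₁ factor by Lemma 3(a). Every countable set of countable ordinals is bounded below $\omega_1$, so every separable subset of $M$ lies in some $M_\xi$ with $\xi<\omega_1$. Thus $M$ is the increasing union of $\aleph_1$ copies of $R$, and is hyperfinite. Its density character is exactly $\aleph_1$, because the $s_\xi$ are orthonormal.

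**Rigidity.** Let $\Theta$ be a symmetry of $M$, and let $p=\Theta(1)$. By separability, $\Theta|_{M_0}=\varphi_{\xi,\nu}$ for some $\xi,\nu<\omega_1$. In particular, $p\in M_\xi$. Given any countable $\eta_0\ge\xi,\nu$, choose countable ordinals $\eta_0<\eta_1<\cdots$ with
$$\Theta(M_{\eta_k})\cup\Theta^{-1}(pM_{\eta_k}p)\subset M_{\eta_{k+1}},$$
and let $\eta=\sup_k\eta_k$. By continuity, $\Theta|_{M_\eta}$ is a symmetry of $M_\eta$. It is not in $\mathcal S_\eta$, by Lemma 3(b). By the definition of $\mathcal S_\eta$, it must be inner, say $\Theta|_{M_\eta}=\operatorname{Ad}u_\eta$.

This holds for arbitrarily large $\eta<\omega_1$. The unitaries $u_\eta$ all induce the same map on $M_0$, so they are scalar multiples of one another by Lemma 3(a). Any one of them therefore implements $\Theta$ on all of $M$. Hence every symmetry of $M$ is inner.

**Ultrapowers.** As in [7], we use two standard facts from the model theory of tracial von Neumann algebras.

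* Every separable subset lies in a separable elementary submodel, and the closure of an increasing union of elementary submodels is elementary. These are the Löwenheim–Skolem theorem [5, Theorem 4.6] and the elementary chain theorem.
* Under CH, if $A$ and $B$ are elementarily equivalent and have density character at most $\aleph_1$, then $A^{\mathcal V}\cong B^{\mathcal V}$. This follows from countable saturation of ultrapowers and uniqueness of saturated models; see [4, Corollaries 16.4.2 and 16.6.5].

Choose an increasing sequence that alternates between algebras $M_\xi$ and separable elementary submodels of $M$. The closure of its union is an elementary submodel, and it equals some $M_\eta\cong R$. Hence $M^{\mathcal V}\cong R^{\mathcal V}$. For every nonzero projection $p\in R$,
$$pR^{\mathcal V}p=(pRp)^{\mathcal V}\cong R^{\mathcal V}.$$
So the group $\mathcal F(M^{\mathcal V})$ contains $(0,1]$, and therefore equals $(0,\infty)$. ∎
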